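\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}

\title{A short proof that the minimal Slodowy slice is Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronstein, Davalo and Li proved that, for complex simple groups other than
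$E_8$, polystable Higgs bundles in the restricted Slodowy slice of the minimal
$\mathfrak{sl}_2$-triple have Anosov holonomy. We give a short proof of this
theorem and of the accompanying domination inequality. The main point is that,
in a suitable linear representation, flat transport along a geodesic of length
$L$ has no singular value strictly between $e^{\kappa L}$ and $e^{L}$, for a
fixed $\kappa<1$. This replaces the theory of nested cones and the estimates on
flag manifolds, and all types are treated by the same argument. In an appendix
we deduce that the Anosov property also holds in type $E_8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex simple Lie group and $X$ a closed Riemann surface
of genus at least $2$. Non-Abelian Hodge theory \cite{Hit87,Sim88} attaches a
representation $\rho:\pi_1X\to G$ to each polystable $G$-Higgs bundle on $X$.
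Since $\rho$ is obtained by solving a nonlinear equation, its dynamics are hard
to see on the bundle.

\begin{que}
Which Higgs bundles can be recognized from their shape as having Anosov
holonomy?
\end{que}

The first examples are the bundles of the Hitchin section, by the work of
Labourie \cite{Lab06}. This section is the Slodowy slice of the principal
$\mathfrak{sl}_2$-triple, and the slices of other triples were introduced in
\cite{CS21,BCGGO24}. Cyclic Higgs bundles with Anosov holonomy outside higher
Teichm\"uller spaces were found by Filip \cite{Fil21} and Zhang \cite{Zha24} for
$\SO(2,3)$, and by Bronstein--Davalo \cite{BD25} for $\SL(3,\R)$.

Recently Bronstein, Davalo and Li \cite{BDL26} treated the whole restricted
slice of the minimal triple, in all types but $E_8$. The purpose of this note is
to give a simpler proof of their theorem.

\subsection{The minimal slice and its holonomy.}

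Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of the highest root, $\g_j$ the
$j$-eigenspace of $\ad h$ in $\g=\mathrm{Lie}(G)$, and $G_0$ the centralizer of
$h$ in $G$. Let $\Theta$ be the set of simple roots $\alpha$ with $\alpha(h)>0$,
and let $\mathcal K$ be the canonical bundle of $X$.

\begin{defn}
A $G$-Higgs bundle lies in the \emph{minimal slice} if it is induced by a
holomorphic $G_0$-bundle $\calE$ and its Higgs field is
$\varphi=\mathbf e+\mathbf r$, where
$\mathbf e\in H^0(\calE[\g_{-2}]\otimes\mathcal K)$ has no zero and
$\mathbf r\in H^0(\calE[\g_1]\otimes\mathcal K)$.
\end{defn}

This is the restricted Slodowy slice of \cite{BDL26}, where $G_0$ is written
$TC$ and $\g_1$ is written $R$. The next two statements are
\cite[Theorems 1 and 2]{BDL26}. We prove them in Section \ref{sec:proofs}.

\begin{mainthm}\label{main:Anosov}
If $G$ is not of type $E_8$, then the holonomy $\rho$ of every polystable Higgs
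bundle in the minimal slice is $\Theta$-Anosov, hence discrete and faithful.
\end{mainthm}

Write $\lambda$ for the Jordan projection. Write $\rho_0$ for the holonomy of
the Fuchsian Higgs bundle on $X$, which has structure group $\exp(\C h)$ and
$\mathbf r=0$.

\begin{mainthm}\label{main:domination}
In the setting of Theorem \ref{main:Anosov}, there are fundamental weights
$\omega$ with $\omega(h)=1$. There is $\delta\geq0$, positive when
$\mathbf r\neq0$, such that for each of them and for all $\gamma\in\pi_1X$:
$$\omega(\lambda(\rho(\gamma)))\geq(1+\delta)\,\omega(\lambda(\rho_0(\gamma))).$$
\end{mainthm}

Earlier inequalities of this kind are in \cite{Tho17,CTT19,YZ26}. We also settle
the case left out in \cite{BDL26}, see Appendix \ref{app:E8}. The appendix is
not used for the two theorems above.

\begin{mainthm}\label{main:E8}
The conclusion of Theorem \ref{main:Anosov} holds when $G$ is of type $E_8$.
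\end{mainthm}

\subsection{Techniques.}

We keep the starting point of \cite{BD25,BDL26}, which is to follow the
geodesics of the metric $|\mathbf e|^2$, along which $\mathbf e$ is parallel.
The representation $V$ and the indefinite Hermitian form $q$ used below also
come from \cite{BDL26}. There the inequality $q'\geq2q$ gives the domination.
The Anosov property is obtained by a longer route: the nesting of the cones
$\{q>0\}$ is measured by cross ratios, bounded through a nonlinear differential
inequality, converted into contraction on a Grassmannian, and transferred to a
flag manifold of $G$ \cite[Sections 4.2, 4.3 and 4.5]{BDL26}. Our proof differs
in three places.

\begin{itemize}
\item[-] The form $q$ satisfies a second linear inequality, $q'\geq2\kappa q$
with $\kappa<1$. The two inequalities together exclude all singular values from
an explicit interval (Lemma \ref{lem:gap}). No cones or cross ratios are needed.
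\item[-] The interval stays fixed when the equation of transport is deformed to
the Fuchsian one, so no weight can cross it. This bounds the roots in $\Theta$
directly (Proposition \ref{prop:roots}), without flag manifolds or a list of the
weights in each type.
\item[-] The bound $|\mathbf r|^2<2|\mathbf e|^2$ follows from the nonpositive
curvature of the minimal surface (Proposition \ref{prop:bound}), without the
matrix estimates for $3$-cyclic bundles.
\end{itemize}

Quadratic forms are a classical tool for proving hyperbolicity and domination
\cite{Lew80,Woj01}. In particular inequalities of the form $q'\geq cq$ appear in
\cite{AS13}. For constant coefficients, Lemma \ref{lem:gap} is the known fact
that an off-diagonal Hermitian perturbation does not shrink a spectral gap, see
\cite{DK70}. No result of \cite{BDL26} is used in our proofs. Apart from textbook
material, the only input is the existence and uniqueness of harmonic metrics,
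Theorem \ref{thm:HS}.

\subsection{Organization of the note}

Section \ref{sec:slice} sets up the Lie theory and the harmonic metric. Section
\ref{sec:analysis} reduces the problem to an ordinary differential equation in
$G$. Section \ref{sec:gaps} studies this equation and proves Theorems
\ref{main:Anosov} and \ref{main:domination}.

\subsection*{AI usage}
This note was written by an AI system.

\section{The minimal slice}\label{sec:slice}

In this section we fix notation, choose a representation of $\g$, and choose a
harmonic metric adapted to the grading.

\subsection{The grading}

Let $K\subset G$ be a maximal compact subgroup with Lie algebra $\kk$, and let
$x\mapsto x^*$ be the antilinear map of $\g$ equal to $-1$ on $\kk$. Fix a
maximal abelian subspace $\fa\subset i\kk$ and a closed Weyl chamber $\fa^+$.
The Cartan projection $\mu:G\to\fa^+$ is defined by $g\in Ke^{\mu(g)}K$, and we
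set $\mu(g_1K,g_2K)=\mu(g_1^{-1}g_2)$. For any $o\in G/K$ one has
$\lambda(g)=\lim\frac1n\mu(o,g^no)$.

Let $\theta$ be the highest root and $h\in\fa^+$ its coroot. Choose a root
vector $e$ for $-\theta$ such that $f=e^*$ satisfies $[f,e]=h$. Since $\theta$
is long,
$$\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad
\g_{-2}=\C e,\quad\g_2=\C f,\quad\g_j^*=\g_{-j}.$$
Let $B$ be the multiple of the Killing form with $B(e,f)=1$. Then
$\langle x,y\rangle=B(x,y^*)$ is a $K$-invariant Hermitian product, the $\g_j$
are orthogonal, and $|e|=|f|=1$. The invariance of $B$ gives
\begin{equation}\label{eq:inv}
\langle[y,x],x\rangle=\langle y,[x,x^*]\rangle\qquad(x,y\in\g).
\end{equation}

We call a finite-dimensional representation $V$ \emph{small} if it is faithful
and $V=V_1\oplus V_0\oplus V_{-1}$, where $V_j$ is the $j$-eigenspace of $h$. We
equip $V$ with a $\kk$-invariant Hermitian product, so that $x^*$ acts as the
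adjoint of $x$.

\begin{lem}\label{lem:small}
If $\g$ is not of type $E_8$, some fundamental weight $\omega$ has
$\omega(h)=1$. For any such $\omega$, the irreducible representation of highest
weight $\omega$ is small.
\end{lem}

\begin{proof}
Let $\omega$ be the dominant short root if there are two root lengths, and a
minuscule weight in types $A$, $D$, $E_6$, $E_7$. In both cases
$\omega(h)\leq1$. Every simple coroot appears in $h$ with a positive integer
coefficient, so $\omega(h)=1$ and $\omega$ is fundamental. For the second claim,
the eigenvalues of $h$ are integers, they are symmetric about $0$, and the
largest is $\omega(h)$. The representation is faithful because $\g$ is simple.
\end{proof}

\subsection{Harmonic metrics}

A \emph{harmonic metric} on a $G$-Higgs bundle is a reduction $H$ to $K$ whose
Chern connection $\nabla$ makes $D=\nabla+\varphi+\varphi^*$ flat. If locally
$\varphi=\phi\,dz$, this is Hitchin's equation
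\begin{equation}\label{eq:Hitchin}
[\nabla_{\bar z},\nabla_z]=\ad[\phi,\phi^*]\quad\text{on }\calE[\g].
\end{equation}
The holonomy of $D$ is $\rho$. In a flat trivialization over the universal
cover, $H$ becomes a $\rho$-equivariant map $F:\widetilde X\to G/K$.

\begin{thm}[\cite{Hit87,Sim88}, see \cite{BGM03} for principal bundles]
\label{thm:HS}
A polystable $G$-Higgs bundle on $X$ has a harmonic metric. If $H$ is one, then
the harmonic metrics are exactly the $\exp(\xi)\cdot H$, where $\xi=\xi^*$ is a
$\nabla$-parallel section of the adjoint bundle commuting with $\varphi$.
\end{thm}

The following consequence is standard for cyclic Higgs bundles
\cite{Sim09,GPR19}.

\begin{lem}\label{lem:compatible}
A polystable Higgs bundle in the minimal slice has a harmonic metric which is a
reduction of $\calE$ to $K_0=K\cap G_0$.
\end{lem}

\begin{proof}
The element $\zeta=\exp(2\pi ih/3)\in K$ has order $3$ and is central in $G_0$.
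It thus defines an automorphism of $\calE$, which multiplies $\varphi$ by
$e^{2\pi i/3}$. This does not change \eqref{eq:Hitchin}, so $\zeta$ permutes the
harmonic metrics. By Theorem \ref{thm:HS}, evaluation at one point identifies
these metrics with a closed convex subset of $G/K$. By Cartan's fixed point
theorem, $\zeta$ fixes one of them. This metric takes its values in the fixed
set of $\zeta$ in $G/K$, which is $\exp(i\kk\cap\g_0)K=G_0/K_0$.
\end{proof}

We fix such a metric from now on. The subbundles $\calE[\g_j]$ are then
orthogonal and $\nabla$-parallel.

\section{Analysis on the surface}\label{sec:analysis}

In this section $G$ may have any type. We bound $\mathbf r$, and then we write
down the flat connection along a geodesic. Following \cite{BDL26}, the
\emph{projected metric} $g_\pi$ is the metric on $X$ for which the isomorphism
$\mathbf e:TX\to\calE[\g_{-2}]$ is an isometry. Let $d_\pi$ be its distance on
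$\widetilde X$, and set $u=|\mathbf r|^2/|\mathbf e|^2$, a smooth function on
$X$.

\subsection{A bound on the Higgs field}

\begin{prop}\label{prop:bound}
The curvature of $g_\pi$ is $2u-4$, and $u<2$ everywhere.
\end{prop}

\begin{proof}
For a nonvanishing local holomorphic section $\xi$ of $\calE[\g]$, equations
\eqref{eq:inv} and \eqref{eq:Hitchin} give
$$\partial_{\bar z}\partial_z\log|\xi|^2
=\frac{\langle[\phi,\phi^*],[\xi,\xi^*]\rangle}{|\xi|^2}
+\frac{|\nabla_z\xi|^2|\xi|^2-|\langle\nabla_z\xi,\xi\rangle|^2}{|\xi|^4}.$$
First take $\xi=\mathbf e(\partial_z)$ and put $\ell=|\xi|^2$, so that
$g_\pi=\ell|dz|^2$. The last term vanishes, since $\xi$ spans a parallel line
bundle. Moreover $[\xi,\xi^*]=-\ell h$, and
$\langle h,[\phi,\phi^*]\rangle=\langle[h,\phi],\phi\rangle=(u-2)\ell$. Hence
$\partial_{\bar z}\partial_z\log\ell=(2-u)\ell$, which says that the curvature
is $2u-4$.

Next take $\xi=\phi$, so that $|\xi|^2=(1+u)\ell$. Both terms on the right are
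now nonnegative: this is the classical fact that the minimal surface $F$ has
nonpositive curvature. Subtracting the first case, we get
$$\Delta\log(1+u)\geq4(u-2),$$
where $\Delta=\frac4\ell\partial_{\bar z}\partial_z$ is the Laplacian of
$g_\pi$. Evaluating at a maximum of $u$ shows that $u\leq2$. So
$w=\log\frac3{1+u}$ is nonnegative, and $\Delta w\leq12(1-e^{-w})\leq12w$. By
the strong maximum principle, either $w>0$ or $w\equiv0$. In the second case
$g_\pi$ would be flat, contradicting the Gauss--Bonnet formula.
\end{proof}

\subsection{The flat connection along a geodesic}

\begin{defn}
Let $0\leq\kappa<1$ and $L>0$. A \emph{$\kappa$-path} is a Lipschitz path
$g:[0,L]\to G$ with $g(0)=1$ such that, for almost every $t$,
$$g^{-1}g'=h+s+s^*,\qquad s(t)\in\g_1,\qquad|s(t)|^2\leq\kappa(\kappa+1).$$
\end{defn}

By Proposition \ref{prop:bound} there is $\kappa\in[0,1)$ with
$\kappa(\kappa+1)=\max_Xu$.

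\begin{lem}\label{lem:path}
For this $\kappa$ and all $x\neq y$ in $\widetilde X$, there is a $\kappa$-path
$g$ with $L=d_\pi(x,y)$ and $\mu(F(x),F(y))=\mu(g(L))$.
\end{lem}

\begin{proof}
Let $c:[0,L]\to\widetilde X$ be a unit speed minimizing geodesic from $x$ to
$y$. Being a holomorphic isometry, $\mathbf e$ carries the Levi-Civita
connection to $\nabla$. So $\mathbf e(c')$ is parallel and has norm $1$. As
$\exp(i\R h)\subset K_0$ is transitive on the unit circle of $\g_{-2}$, there is
a $\nabla$-parallel $K_0$-frame along $c$ in which $\mathbf e(c')$ is the
constant $e$. In the flat trivialization this frame is a path $\hat g$ in $G$
with $F(c(t))=\hat g(t)K$, and $\hat g^{-1}\hat g'$ is the connection form of
$D$ in the frame:
$$\hat g^{-1}\hat g'=e+f+r+r^*,\qquad r(t)\in\g_1,\qquad|r(t)|^2=u(c(t)).$$
Diagonalizing a Hermitian $2\times2$ matrix, we find
$k\in\exp(\kk\cap\mathrm{span}(e,h,f))$ with $\Ad(k)(e+f)=h$. The map $\Ad(k)$
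is unitary, commutes with $*$, and preserves the $\mathfrak{sl}_2$-submodule
$\g_1\oplus\g_{-1}$. Hence $\Ad(k)(r+r^*)=s+s^*$ with $s\in\g_1$ and $|s|=|r|$.
Take $g(t)=k\,\hat g(0)^{-1}\hat g(t)\,k^{-1}$.
\end{proof}

\section{Singular values and roots}\label{sec:gaps}

In this section we estimate the Cartan projection of a $\kappa$-path, first
through its singular values and then through the roots. The main theorems
follow.

\subsection{An interval without singular values}

\begin{lem}\label{lem:blocks}
Let $V$ be small and let $A=h+s+s^*$, with $s\in\g_1$ and
$|s|^2\leq\kappa(\kappa+1)$. Then $\langle Av,v\rangle=|v|^2$ for $v\in V_1$,
and $\langle Av,v\rangle\leq\kappa|v|^2$ for $v\in V_1^\perp$.
\end{lem}

\begin{proof}
The first claim holds because $s$ and $s^*$ shift the grading. For the second,
note that $[[s,s^*],f]$ lies in $\g_2=\C f$. By \eqref{eq:inv}, applied twice,
its coefficient is $\langle[s,s^*],h\rangle=|s|^2$. Let $w\in V_{-1}$, so that
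$f^*fw=efw=w$, $sfw=0$ and $s^*w=0$. Then
$$|s|^2|w|^2=\big\langle[[s,s^*],f]w,fw\big\rangle
=\langle[s,s^*]fw,fw\rangle-\langle[s,s^*]w,w\rangle=|s^*fw|^2+|sw|^2.$$
In particular $|sw|\leq|s||w|$. For $v=v_0+w$ with $v_0\in V_0$, we conclude
that
\[
\langle Av,v\rangle=-|w|^2+2\re\langle sw,v_0\rangle
\leq-|w|^2+(\kappa+1)|w|^2+\kappa|v_0|^2=\kappa|v|^2.\qedhere
\]
\end{proof}

Lifting a path to the simply connected cover of $G$ does not change its Cartan
projection. We may therefore let $\kappa$-paths act on $V$.

\begin{lem}\label{lem:gap}
If $V$ is small and $g$ is a $\kappa$-path, then no singular value of $g(L)$ on
$V$ lies in the interval $(e^{\kappa L},e^L)$.
\end{lem}

\begin{proof}
Write $v=v_++v_-$ according to $V=V_1\oplus V_1^\perp$, and set
$q(v)=|v_+|^2-|v_-|^2$. The vector $v(t)=g(t)^*v(0)$ solves $v'=Av$, where
$A=h+s+s^*$. Since $A$ is Hermitian, the cross terms in the derivative of $q$
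cancel, and Lemma \ref{lem:blocks} gives
$$\tfrac12\,q(v)'=\langle Av_+,v_+\rangle-\langle Av_-,v_-\rangle
\geq|v_+|^2-\kappa|v_-|^2.$$
The right side is at least $q(v)$, and it is also at least $\kappa q(v)$. Hence
$$q(v(L))\geq e^{2L}q(v(0))\qquad\text{and}\qquad
q(v(L))\geq e^{2\kappa L}q(v(0)).$$
If $v(0)\in V_1$, the first inequality gives $|v(L)|\geq e^L|v(0)|$. If
$v(L)\in V_1^\perp$, the second gives $|v(L)|\leq e^{\kappa L}|v(0)|$. These two
conditions on $v(0)$ define subspaces of dimension $d=\dim V_1$ and of
codimension $d$. By the min-max principle, the $d$ largest singular values are
at least $e^L$ and the others are at most $e^{\kappa L}$.
\end{proof}

\subsection{From weights to roots}

\begin{prop}\label{prop:roots}
Let $V$ be small, let $g$ be a $\kappa$-path and let $\nu=\mu(g(L))$. Then:
\begin{itemize}
\item[(i)] $\omega(\nu)\geq L$ for every weight $\omega$ of $V$ with
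$\omega(h)=1$,
\item[(ii)] $\beta(\nu)\geq(1-\kappa)L$ for every root $\beta$ with
$\beta(h)>0$.
\end{itemize}
\end{prop}

\begin{proof}
For $\tau\in[0,1]$ let $g_\tau$ be the $\kappa$-path obtained by replacing $s$
with $\tau s$. Then $\nu_\tau=\mu(g_\tau(L))$ moves continuously from $Lh$ to
$\nu$. The singular values of $g_\tau(L)$ are the numbers
$e^{\omega(\nu_\tau)}$, for $\omega$ a weight of $V$. By Lemma \ref{lem:gap},
applied to $V$ and to its dual, $\omega(\nu_\tau)/L$ always lies in one of the
three disjoint intervals
$$(-\infty,-1],\qquad[-\kappa,\kappa],\qquad[1,+\infty).$$
By continuity, $\omega(\nu)/L$ lies in the one which contains $\omega(h)$. This
proves (i).

Since $V$ is faithful, a root vector for $\beta$ acts nontrivially, so
$\beta=\omega-\omega'$ for two weights of $V$. If $\beta(h)>0$, the interval of
$\omega$ is to the right of the interval of $\omega'$. The intervals are at
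distance at least $1-\kappa$, which proves (ii).
\end{proof}

\begin{rem}
Both bounds are sharp. In $\mathfrak{sl}_3$, for the constant
$s=\sqrt{\kappa(\kappa+1)}\,E_{23}$, the eigenvalues of $h+s+s^*$ are $1$,
$\kappa$ and $-1-\kappa$.
\end{rem}

\subsection{Proof of Theorems \ref{main:Anosov} and \ref{main:domination}.}
\label{sec:proofs}

We use the same definition as \cite{BDL26}, which is equivalent to the original
one by \cite{KLP17,BPS19}. Fix $o\in G/K$ and a word length $|\cdot|$ on
$\pi_1X$. Then $\rho$ is \emph{$\Theta$-Anosov} if there are $a,b>0$ with
$\alpha(\mu(o,\rho(\gamma)o))\geq a|\gamma|-b$ for all $\gamma\in\pi_1X$ and
$\alpha\in\Theta$.

\begin{proof}[Proof of Theorem \ref{main:Anosov}]
A small representation exists by Lemma \ref{lem:small}. So Lemma \ref{lem:path}
and Proposition \ref{prop:roots}(ii) give
\begin{equation}\label{eq:main}
\alpha(\mu(F(x),F(y)))\geq(1-\kappa)\,d_\pi(x,y)
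\qquad(x,y\in\widetilde X,\ \alpha\in\Theta).
\end{equation}
Take $o=F(x)$ and $y=\gamma x$. Since $X$ is compact, $\gamma\mapsto\gamma x$ is
a quasi-isometry, and so $\rho$ is $\Theta$-Anosov. In particular $\rho$ has
discrete image and finite kernel. The kernel is trivial because $\pi_1X$ is
torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:domination}]
The weights $\omega$ exist by Lemma \ref{lem:small}. The Fuchsian bundle has
$u=0$. Its projected metric is thus the conformal metric $g_{\rm hyp}$ of
curvature $-4$, and by Lemma \ref{lem:path} its equivariant map satisfies
$\mu(F_0(x),F_0(y))=d_{\rm hyp}(x,y)\,h$.

For the given bundle write $g_\pi=e^{2\psi}g_{\rm hyp}$. By Proposition
\ref{prop:bound},
$$\Delta_{\rm hyp}\psi=(4-2u)e^{2\psi}-4\leq4(e^{2\psi}-1).$$
Evaluating at a minimum shows that $\psi\geq0$. By the strong maximum principle,
either $\psi>0$ or $\psi\equiv0$, and the second case forces $\mathbf r=0$. Put
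$1+\delta=e^{\min\psi}$. Lemma \ref{lem:path} and Proposition
\ref{prop:roots}(i) give
$$\omega(\mu(F(x),F(y)))\geq d_\pi(x,y)
\geq(1+\delta)\,\omega(\mu(F_0(x),F_0(y))).$$
Take $y=\gamma^nx$, divide by $n$, and let $n\to\infty$.
\end{proof}

\begin{rem}
The proof of \eqref{eq:main} does not use compactness once the metric is given.
It applies to any harmonic metric reducing to $K_0$ for which $g_\pi$ is
complete with curvature at most $-\epsilon<0$, for instance over the disk. One
can then take $(1-\kappa)(2+\kappa)=\epsilon/2$, so that
$\alpha(\mu(F(x),F(y)))\geq\frac\epsilon6d_\pi(x,y)$. The bound in
\cite[Section 4.5]{BDL26} has slope $\frac\epsilon{12}$ and an additive error.
\end{rem}

\appendix

\section{The Lie algebra \texorpdfstring{$E_8$}{E8}}\label{app:E8}

In this appendix $G\subset\GL(\g)$ has type $E_8$. Then $\dim\g=248$,
$\dim\g_0=134$, and $\Theta=\{\alpha\}$ with $\alpha(h)=1$. There is no small
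representation. However, the following statement gives \eqref{eq:main} by Lemma
\ref{lem:path}, and therefore proves Theorem \ref{main:E8}.

\begin{prop}\label{prop:E8}
Every $\kappa$-path satisfies $\alpha(\mu(g(L)))\geq(1-\kappa)L$.
\end{prop}

We first treat paths contained in a proper Levi subgroup. We then show that a
counterexample which is extremal for a suitable functional is such a path. The
first variation we use is the usual one of optimal control \cite{PBGM62}.

\subsection{Paths in a Levi subgroup}

\begin{lem}\label{lem:Levi}
Proposition \ref{prop:E8} holds if some nonzero $Y\in\kk$ commutes with $e,h,f$
and with almost every $s(t)$.
\end{lem}

\begin{proof}
After conjugating $Y$ and $g$ by an element of $K_0$, we may assume that
$Y\in i\fa$. The centralizer $M$ of $Y$ is a proper Levi subgroup which contains
the path $g$. Its Lie algebra $\mathfrak m$ is stable under $*$ and contains
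$\fa$, $e$ and $f$. The representation $V=\mathfrak m^\perp$ of $M$ is small.
Indeed it is orthogonal to $\g_{\pm2}$, and its kernel in $\mathfrak m$ is a
proper ideal of $\g=\mathfrak m\oplus V$, hence zero.

The proofs of Lemmas \ref{lem:blocks} and \ref{lem:gap} and of Proposition
\ref{prop:roots} apply unchanged to $M$ and $V$, using the Cartan projection of
$M$ onto its chamber containing $\fa^+$. Every root of $\g$ is a root of
$\mathfrak m$ or a weight of $V$. We thus obtain a Weyl conjugate $\nu$ of
$\mu(g(L))$ such that $\beta(\nu)\geq(1-\kappa)L$ for all roots $\beta$ of $\g$
with $\beta(h)>0$. The Weyl group of $\g_0$ fixes $h$, so it preserves this
condition. Using it, we make $\nu$ nonnegative on the simple roots other than
$\alpha$. Then $\nu\in\fa^+$, so $\nu=\mu(g(L))$.
\end{proof}

\subsection{Extremal paths}

\begin{proof}[Proof of Proposition \ref{prop:E8}]
Let $\mathcal B\subset L^2([0,L],\g_1)$ be the set of $s$ with
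$|s|^2\leq\kappa(\kappa+1)$ almost everywhere. It is convex and weakly compact.
Let $g_s$ be the $\kappa$-path defined by $s$, and put
$m(s)=\alpha(\mu(g_s(L)))\geq0$. The function $m$ is weakly continuous on
$\mathcal B$. Indeed, if $s_n$ converges weakly to $s$, the paths $g_{s_n}$ are
uniformly Lipschitz, and any uniform limit of them solves the integral equation
which defines $g_s$.

\smallskip
\emph{Step 1: an extremal counterexample.} Suppose that
$a=m(s_0)<(1-\kappa)L$ for some $s_0\in\mathcal B$. Let $s$ minimize on
$\mathcal B$ the weakly lower semicontinuous function
$$J(s)=\|s\|_{L^2}^2+N\max(m(s)-a,0)^2.$$
Since $J(s)\leq\|s_0\|_{L^2}^2$, we can fix $N$ so large that
$m(s)<(1-\kappa)L$. Then $s\neq0$, because $m(0)=L$. We also have $m(s)>a$.
Otherwise, replacing $s$ with $(1-\tau)s$ would lower the first term of $J$ to
first order in $\tau$, and raise the second by only $O(\tau^2)$, as $\mu$ is
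locally Lipschitz. Write $g=g_s$.

\smallskip
\emph{Step 2: the first variation.} In the adjoint representation, the two
largest singular values correspond to the roots $\theta$ and $\theta-\alpha$.
So, with operator norms,
$$\alpha(\mu(\,\cdot\,))=2\log\|\Ad(\,\cdot\,)\|
-\log\|\Lambda^2\Ad(\,\cdot\,)\|.$$
Write $g(L)=k_1e^\nu k_2$ with $\nu\in\fa^+$ and $k_i\in K$. Let $x_1,x_2$ be
the images under $\Ad(k_1)$ of unit root vectors for $\theta$ and
$\theta-\alpha$. For $\xi\in\g$ put $l_i(\xi)=\re\langle[\xi,x_i],x_i\rangle$,
and replace $g(L)$ with $e^\xi g(L)$. The top singular value of $g(L)$ is simple
because $m(s)>0$, so $\log\|\Ad\|$ changes by $l_1(\xi)+o(|\xi|)$. Testing on
the preimage of $x_1\wedge x_2$ shows that $\log\|\Lambda^2\Ad\|$ changes by at
least $l_1(\xi)+l_2(\xi)+o(|\xi|)$. By \eqref{eq:inv},
$$\alpha(\mu(e^\xi g(L)))\leq m(s)+\re B(\xi,p_0)+o(|\xi|),\qquad
p_0=[x_1,x_1^*]-[x_2,x_2^*].$$
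All roots have the same length. Hence $p_0$ is the image under $\Ad(k_1)$ of the
coroot of $\alpha$, and it is $K$-conjugate to $h$.

Let $p(t)=\Ad(g(t))^{-1}p_0$, and let $Px$ denote the $\g_1$-component of
$x+x^*$. If $s+\sigma\in\mathcal B$, then $g_{s+\tau\sigma}(L)=e^\xi g(L)$ with
$$\xi=\tau\int_0^L\Ad(g(t))(\sigma+\sigma^*)\,dt+O(\tau^2).$$
Put $b=N(m(s)-a)>0$. Since
$\re B(\sigma+\sigma^*,p)=\re\langle\sigma,Pp\rangle$, we get as $\tau\to0^+$:
$$0\leq J(s+\tau\sigma)-J(s)
\leq2\tau\int_0^L\re\langle\sigma,s+bPp\rangle\,dt+o(\tau).$$
So $s$ is the point of $\mathcal B$ nearest to $-bPp$. This point is obtained by
projecting radially onto the ball at each time. Therefore $s(t)=-\chi(t)Pp(t)$
for a measurable function $\chi$ with values in $[0,b]$.

\smallskip
\emph{Step 3: a symmetry.} In $\kk$, the centralizer of $p_0$ has dimension
$134$. The centralizer of $e,h,f$ is the hyperplane of $\kk\cap\g_0$ orthogonal
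to $ih$, of dimension $133$. Since $134+133>248$, some nonzero $Y\in\kk$ commutes
with $e,h,f$ and $p_0$. The derivation $\ad Y$ commutes with $*$ and with $P$.
As $p'=[p,h+s+s^*]$, the function $\eta=[Y,p]$ solves the real linear equation
$$\eta'=[\eta,h+s+s^*]-\chi\,[p,P\eta+(P\eta)^*],\qquad\eta(0)=0.$$
The coefficients are bounded, so $\eta=0$, and $[Y,s]=-\chi P\eta=0$. Lemma
\ref{lem:Levi} now gives $m(s)\geq(1-\kappa)L$, which contradicts Step 1.
\end{proof}

\end{document}
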